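# Probing light axion-like particles coupling to gluons with rapidity gaps inside jets at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** An axion-like particle (ALP) that couples only to gluons and is produced at large transverse momentum appears as a colourless jet. We derive two properties of this signal. Its Born-level rate, relative to that of gluon jets, is at least $(C_{\tilde G}/f_a)^2p_T^2/(6\pi\alpha_s)$ for any parton densities. Its decay puts on average at most $m_a/[2m_\pi u(1+u^2)]$ charged hadrons outside the cone $\Delta R=u\,m_a/p_T$, however it hadronizes. We combine these results with published cross sections and a background model based on LEP multiplicities to obtain an analytic HL-LHC projection for $m_a=5$–$50$ GeV. With 3 ab$^{-1}$ and statistical errors only, the expected 2-$\sigma$ limit on $C_{\tilde G}/f_a$ is $(5.8\text{–}9.0)\times10^{-3}\ \mathrm{TeV}^{-1}$, or $(5.2\text{–}7.6)\times10^{-3}\ \mathrm{TeV}^{-1}$ with data scouting. The previous projection for $pp\to aj$ reached $1.09\times10^{-2}\ \mathrm{TeV}^{-1}$ at its best mass. With a 1% background uncertainty we find $0.034$–$0.11\ \mathrm{TeV}^{-1}$, against the previous benchmark of $0.46\ \mathrm{TeV}^{-1}$. We also examine the dependence on the inputs and the validity of the effective theory.

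## 1 Introduction

The Standard Model (SM) does not explain why the strong interaction conserves CP. The Peccei–Quinn solution predicts a pseudoscalar, the axion, whose defining interaction is with gluons [1]. Axion-like particles generalize it by having independent masses and couplings. Collider searches for them are reviewed in Ref. [2]. If the gluon coupling $C_{\tilde G}/f_a$ is the only one present, an ALP heavier than a few GeV decays promptly to hadrons and must be separated from ordinary jet production.

Heavy ALPs of this kind are constrained by dijet resonance searches [3, 4]. A recast of a boosted dijet search excludes $C_{\tilde G}/f_a\gtrsim3\times10^{-2}\ \mathrm{TeV}^{-1}$ for masses of 50–125 GeV [5]. Below 50 GeV, the hadronic resonance search of Ref. [6] uses a radiated photon and targets quark couplings. The gluon coupling is constrained there by off-shell ALP exchange in dijet production, at the level of a few times $10^{-1}\ \mathrm{TeV}^{-1}$ [7, 8].

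Ghebretinsae, Wang and Wang [9] projected the High-Luminosity LHC (HL-LHC) reach of $pp\to aj$, $a\to gg$, for masses of 5–2300 GeV, using a multivariate analysis of three-jet events. Their best 2-$\sigma$ limit is $1.09\times10^{-2}\ \mathrm{TeV}^{-1}$, near 500 GeV. A 1% background uncertainty weakens it to $0.46\ \mathrm{TeV}^{-1}$. At 5 and 50 GeV their selection retains $10^{13}$–$10^{14}$ background events.

More recently, Guo, Liu and Lu [10] studied $pp\to a\gamma j$. For conventional readout and a coupling of $0.1\ \mathrm{TeV}^{-1}$, their Table IV gives statistical significances of 5.9 at 25 GeV and 5.3 at 50 GeV. These correspond to a 2-$\sigma$ reach of about $6\times10^{-2}\ \mathrm{TeV}^{-1}$.

Two other studies are closest to ours in method. De Lima, McKeen and Swiatlowski [11] proposed low-multiplicity jets recoiling against a photon as a probe of particles coupled to up quarks. Cabo-Almeida, Detering and Knapen [12] proposed very narrow jets at high $p_T$ as a probe of gluon-coupled ALPs below 3 GeV. They project about $2.5\times10^{-2}\ \mathrm{TeV}^{-1}$ in our convention, with 140 fb$^{-1}$ and no background subtraction. Their signal consists of decays with exactly two charged pions, so exclusive branching ratios limit their mass range. We take the idea of tagging a light singlet as an anomalous jet from these papers. Rapidity gaps as a sign of colour singlets go back to Ref. [13].

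In this work we treat the ALP decay inclusively. We count only the tracks in an annulus around the jet core and leave the core multiplicity free. The new ingredient is a bound on the number of decay products in the annulus, which requires no branching ratios or hadronization model. It allows us to improve the projected reach between 5 and 50 GeV. We make no claim at higher masses. The calculation is analytic, and no events were simulated. The background model and the detector parameters are stated inputs, whose effects we quantify.

Section 2 derives the signal rate. Section 3 describes the background, the modelling of signal and background jets, and the analysis. Section 4 gives the sensitivities and their uncertainties, and Section 5 concludes. The appendix lists the intermediate numbers.

## 2 The Signal Production

We use the convention of Ref. [9] and abbreviate $c\equiv C_{\tilde G}/f_a$:

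$$
\mathcal L_{\rm eff}\supset\frac12(\partial_\mu a)^2-\frac12m_a^2a^2-c\,a\,G^A_{\mu\nu}\tilde G^{\mu\nu,A}.\tag{2.1}
$$

The leading-order (LO) width is $\Gamma=2c^2m_a^3/\pi$ [14]. The proper decay length is therefore

$$
\ell=2.5\times10^{-8}\ \mathrm m\,\left(\frac{5\ \mathrm{GeV}}{m_a}\right)^3\left(\frac{c_0}{c}\right)^2,\qquad c_0\equiv10^{-2}\ \mathrm{TeV}^{-1}.\tag{2.2}
$$

For the parameters considered here, a 1 TeV ALP travels about 20 $\mu$m or less, so its tracks are prompt. It also travels much farther than 1 fm, so it hadronizes independently of the rest of the event.

For $m_a\ll p_T$, each Born channel that produces an ALP has a QCD partner in which a gluon takes its place. Let $x=-\hat t/\hat s$ and $\bar x=1-x$, so that $p_T^2=\hat s x\bar x$. In the $qg$ channel, $\hat t$ is the momentum transfer along the quark line. The squared amplitudes, averaged over initial spins and colours, are [15–17]

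| Channel | ALP, in units of $g_s^2c^2\hat s$ | Gluon, in units of $g_s^4$ |
|---|---|---|
| $gg\to g+(a\text{ or }g)$ | $\dfrac{3(1-x\bar x)^2}{x\bar x}$ | $\dfrac{9(1-x\bar x)^3}{2x^2\bar x^2}$ |
| $qg\to q+(a\text{ or }g)$ | $\dfrac{2(1+\bar x^2)}{3x}$ | $\dfrac{(1+\bar x^2)(\bar x+4x^2/9)}{x^2\bar x}$ |
| $q\bar q\to g+(a\text{ or }g)$ | $\dfrac{16}{9}(x^2+\bar x^2)$ | $\dfrac{32(x^2+\bar x^2)(1-9x\bar x/4)}{27x\bar x}$ |

When gluon jets are counted, the symmetry factor of a $gg$ final state cancels against its two jets. Dividing the two columns gives

$$
\frac{d\hat\sigma_a}{d\hat\sigma_g}=\kappa\,\frac{c^2p_T^2}{6\pi\alpha_s},\qquad
\kappa_{gg}=\frac1{1-x\bar x},\quad
\kappa_{qg}=\frac1{\bar x+4x^2/9},\quad
\kappa_{q\bar q}=\frac{9/4}{1-9x\bar x/4}.\tag{2.3}
$$

For $0\le x\le1$, these factors lie in $[1,4/3]$, $[1,9/4]$ and $[9/4,36/7]$, respectively. The three channels exhaust Born-level gluon production, and each pair has the same parton luminosity. Hence

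$$
\frac{d\sigma_a}{dp_T\,dy}\ \ge\ \frac{c^2p_T^2}{6\pi\alpha_s}\,\frac{d\sigma_{\text{gluon jet}}}{dp_T\,dy}\tag{2.4}
$$

at Born level, for any non-negative parton densities. In the dominant $gg$ and $qg$ channels, $\kappa$ varies little. The ALP spectrum thus follows the gluon-jet spectrum multiplied by $p_T^2$.

We fix the normalization from Higgs production in the heavy-top limit. It has the same Born cross section as a pseudoscalar with $c=\alpha_s/(12\pi v)$, and nearly the same next-to-leading-order (NLO) correction [16]. For $p_T>300$ GeV at 13 TeV, Table 2 of Ref. [18] gives 86 fb at LO and $160^{+33}_{-30}$ fb at NLO.

The coupling $c$ runs like $\alpha_s$. We quote it at 300 GeV, where $\alpha_s=0.100$ and $\alpha_s/(12\pi v)=1.077\,c_0$. This gives

$$
\sigma_a(p_T>300\ \mathrm{GeV})\simeq138\ \mathrm{fb}\times(c/c_0)^2.\tag{2.5}
$$

We ignore the gain in parton luminosity from $m_a<125$ GeV. We also keep 13 TeV rates for both signal and background, forgoing the small gain at 14 TeV.

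Table 1 divides the rates into bins with lower edges $p_i$. The jet cross sections $\sigma_{J,i}$ are twice the rounded dijet cross sections of the standard CMS Pythia 8 samples [19]. The last entry can be compared with $2\times9.3$ pb in the independent sample of Ref. [20]. The gluon fractions $f_i$ are approximate values representative of inclusive jets [21].

Following Eq. (2.3), we take $\sigma_{a,i}\propto f_i\sigma_{J,i}p_i^2$ and normalize bins 1–5 to Eq. (2.5). This neglects the slow variation between bins of $\kappa$, $\alpha_s$, the NLO correction and $\langle p_T^2\rangle/p_i^2$.

| Bin $i$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $p_T$ [GeV] | 170–300 | 300–470 | 470–600 | 600–800 | 800–1000 | $>1000$ |
| $\sigma_{J,i}$ [pb] | 235000 | 15600 | 1300 | 374 | 65 | 21 |
| $f_i$ | 0.60 | 0.55 | 0.45 | 0.40 | 0.35 | 0.30 |
| $\sigma_{a,i}$ [fb] | 575 | 109 | 18.2 | 7.6 | 2.06 | 0.89 |
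| $Z_{0,i}^2$ | 4.22 | 2.28 | 0.764 | 0.463 | 0.196 | 0.113 |

**Table 1.** Input rates for $c=c_0$. The last row is $Z_{0,i}^2=\mathcal L_{\rm int}\sigma_{a,i}^2/\sigma_{J,i}$ with $\mathcal L_{\rm int}=3\ \mathrm{ab}^{-1}$.

As a check, Eq. (2.4) with the jet rates of bins 1–5 and $\alpha_s=0.1$ gives a floor of 52 fb. The typical values $\kappa\simeq1.3$ and $\langle p_T^2\rangle/p_i^2\simeq1.3$ raise this to about 88 fb. This is close to the 74 fb obtained independently from the LO Higgs cross section.

## 3 Search Strategy

### 3.1 The SM Background

Our main observable is the number $N$ of primary-vertex tracks with transverse momentum above 0.5 GeV in the annulus

$$
r<\Delta R<R,\qquad r=\frac{u\,m_a}{p_T},\qquad R=0.4,\tag{3.1}
$$

around the jet axis. The parameter $u$ is fixed below. Three kinds of SM object can have small $N$:

(i) quark jets whose radiation happens to miss the annulus;

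(ii) gluon jets, for which this is rarer;

(iii) colourless objects, such as prompt photons, virtual photons, electrons and taus.

Objects of type (iii) occur at the level of $10^{-3}$ per jet. The smallest QCD gap probability used below is about $2\times10^{-2}$, so we neglect them.

### 3.2 Event Modelling

**Signal jets.** Let $N_a$ be the number of charged hadrons from the ALP decay that lie outside the inner cone. We now show that, in the small-angle limit and for any decay dynamics,

$$
\boxed{\ \langle N_a\rangle\le\nu(u)\equiv\frac{m_a}{2m_\pi\,u\,(1+u^2)}\ }\tag{3.2}
$$

Relative corrections are of order $r^2$, and $r\lesssim0.23$ wherever we use the annulus.

Consider a hadron of mass $\mu$. In the ALP rest frame, let it have momentum $p$, energy $E$ and polar angle $\theta^*$ relative to the boost. Its laboratory angle $\theta$ from the ALP direction satisfies

$$
\frac{p_T\Delta R}{m_a}=\gamma\theta=\frac{\sin\theta^*}{b+\cos\theta^*},\qquad b=\frac Ep\ge1.\tag{3.3}
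$$

With $\zeta=\cos\theta^*$, the hadron is outside the cone when $1-\zeta^2>u^2(b+\zeta)^2$, that is, when

$$
(1+u^2)\zeta^2+2u^2b\,\zeta+u^2b^2-1<0.\tag{3.4}
$$

One quarter of the discriminant is $1+u^2-u^2b^2=1-u^2\mu^2/p^2$. For $p\le u\mu$ there is no solution. Otherwise, the solutions form an interval inside $[-1,1]$ of length $2\sqrt{1-u^2\mu^2/p^2}/(1+u^2)$.

The decay distribution of a spin-0 particle is rotationally invariant. Thus $\zeta$ is uniform for each hadron, even after the species and momentum magnitudes of all decay products are fixed. For $p>u\mu$, the probability of leaving the cone is

$$
P_{\rm out}=\frac{\sqrt{1-u^2\mu^2/p^2}}{1+u^2}\le\frac{p}{2\mu\,u(1+u^2)}.\tag{3.5}
$$

The inequality is $2\xi\sqrt{1-\xi^2}\le1$ with $\xi=u\mu/p$. The upper bound holds trivially for $p\le u\mu$.

We now sum over charged hadrons. Each has $\mu\ge m_\pi=0.1396$ GeV, and energy conservation gives $\sum p\le m_a$. Averaging over final states proves Eq. (3.2). Correlations between hadrons play no role, because only the linearity of the mean is used.

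Guaranteeing the containment of every hadron would require $u\simeq m_a/(2m_\pi)$, which is 18 at 5 GeV. Equation (3.2) shows that $u=4.1$ already contains all charged hadrons in at least 75% of decays. The required cone grows only as $m_a^{4/3}$ instead of $m_a^2$, which leaves room for a gap well above 3 GeV.

For $0\le w\le1$, with $0^0=1$, Bernoulli's inequality gives $w^{N_a}\ge1-(1-w)N_a$. Therefore

$$
\langle w^{N_a}\rangle\ge1-(1-w)\,\nu(u).\tag{3.6}
$$

We neglect the rare leptons from secondary decays. We also take no credit for the momentum carried by neutral particles, which would tighten Eq. (3.2).

**Background jets.** At small angles, a boost along the jet axis rescales all angles by the same factor. The annulus is therefore a rapidity interval of length $\ln(R/r)$ along that axis. By colour coherence [22], radiation into it sees the jet core as one colour charge and the rest of the event as the opposite charge.

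For a quark jet, this is the colour configuration of $e^+e^-\to q\bar q$. In the frame where the interval is central, the quark energy is $E'=\tfrac12p_T\sqrt{rR}$. Our selections have $E'\simeq16$–$150$ GeV, which brackets the 45.6 GeV of $Z$ decay. We can therefore base the model on the multiplicities measured in central rapidity intervals at LEP [23].

For intervals of length $Y=1,2,3$, the mean multiplicities are roughly 3.1, 6.5 and 9.8, and the dispersions roughly 2.6, 4.4 and 5.8. We adopt a negative binomial distribution with

$$
\bar n=3Y,\qquad k=2+Y/2,\qquad\text{variance}=\bar n+\bar n^2/k.\tag{3.7}
$$

These round parameters give slightly smaller means and larger relative widths, both of which increase the background. They are a benchmark and not a fit. The negative binomial is known not to reproduce the detailed LEP shapes [23], so we vary the background by a factor of three in Section 4.3.

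The dependence on $E'$ is much smaller than this variation. At leading logarithm, the no-emission exponent changes by $(2C_F\alpha_s/\pi)\,Y\ln(E'/45.6\ \mathrm{GeV})$. This raises the background by at most about 20% in our bins.

We apply two detector corrections.

First, each LEP charged particle is counted with probability 0.8. This allows for tracking inefficiency and for weak-decay products that miss the primary vertex.

Second, a hadron with momentum $k_\perp$ transverse to the jet axis fails the track threshold if $k_\perp<0.5\ \mathrm{GeV}\times\Delta R$. For a soft spectrum proportional to $k_\perp e^{-k_\perp/(0.2\ \mathrm{GeV})}$, this shortens the effective interval by at most

$$
\int_0^1\frac{dx}{x}\left[1-(1+x)e^{-x}\right]=0.16,\tag{3.8}
$$

which we round up to $\delta=0.2$.

The generating functions $G(s)=\langle s^N\rangle$ of the jet's own tracks are then

$$
G_q(s)=\left[1+\frac{2.4\,Y(1-s)}{k}\right]^{-k},\qquad G_g(s)=G_q(s)^2,\qquad Y=\ln\frac{R\,p_T}{u\,m_a}-\delta.\tag{3.9}
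$$

The gluon expression corresponds to the two independent colour lines of the large-$N_c$ limit. We evaluate $Y$ at the lower edge of each bin, which overestimates the background.

LHC data provide a rough check of the low-multiplicity tail. Stretching Eq. (3.7) over a whole 1.6 TeV quark jet, with $Y\simeq7$, gives a probability of $7\times10^{-3}$ for fewer than four charged particles. The fraction measured by ATLAS in this quark-dominated region is of order $10^{-3}$ [12, 21]. This comparison gives no sign that the model underestimates the tail.

**Other tracks.** The underlying event [24], initial-state radiation and residual pile-up also populate the annulus. We assume two tracks per unit area and model them as an independent Poisson variable of mean $n_0=1\simeq2\pi R^2$. Both signal and background generating functions acquire a factor $e^{-n_0(1-s)}$.

**Jet mass.** For $m_a\ge20$ GeV the annulus is short, but the two decay prongs can be resolved. We add a standard mass window, $|\ln(m_J/m_a)|<0.2$, on jets of radius 1 groomed by the modified mass-drop tagger with $z_{\rm cut}=0.1$ [25].

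An isotropic two-body decay passes the momentum-sharing cut with probability 0.8. To allow for radiation and resolution, we assume a total signal efficiency $\epsilon_m=0.5$.

At leading logarithm, the background efficiency is a splitting probability times a Sudakov factor [25]. We drop that factor, which is below one. Since the window has width 0.8 in $\ln m_J^2$,

$$
\epsilon_{q,g}=0.8\,\frac{\alpha_s}{2\pi}\int_{0.1}^{0.9}P_{q,g}(z)\,dz
=0.8\,\alpha_s\times\begin{cases}0.678&\text{quarks},\\1.60&\text{gluons}.\end{cases}\tag{3.10}
$$

Here $P_q=C_F(1+z^2)/(1-z)$, and $P_g$ includes $g\to gg$ with its symmetry factor and five flavours of $g\to q\bar q$. We evaluate $\alpha_s$ at the smallest allowed relative transverse momentum, $0.3\,m_a$. This gives $\alpha_s=0.20$, 0.176 and 0.163 for $m_a=20$, 35 and 50 GeV.

Both prongs lie at $\gamma\theta\le3$, inside the inner cone. By coherence, the mass and gap probabilities factorize at this accuracy. For $m_a=5$ and 10 GeV no mass cut is made, and $\epsilon_m=\epsilon_q=\epsilon_g=1$.

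### 3.3 Data Analyses

The analysis has four steps.

(1) Jets with $p_T>300$ GeV are selected, in line with the large-radius jet threshold planned for the HL-LHC [26]. Bin 0 is added only in a scenario with track-level data scouting [27].

(2) For $m_a\ge20$ GeV, the mass window is applied.

(3) A jet in bin $i$ receives the weight $\lambda_iw^N$, with $\lambda_i\ge0$. If $Y<0.35$, the annulus is not used and $w=1$.

(4) Each event receives the largest weight among its jets. The test statistic is the sum of the event weights.

Apart from factors of $\lambda_i$, the mean signal weight is at least $S_i$ and the mean squared weight of a background jet is at most $V_i$, where

$$
S_i=\epsilon_m\left[1-(1-w)\nu\right]e^{-n_0(1-w)},\tag{3.11}
$$

$$
V_i=\left[(1-f_i)\,\epsilon_q\,G_q(w^2)+f_i\,\epsilon_g\,G_q(w^2)^2\right]e^{-n_0(1-w^2)}.\tag{3.12}
$$

The number of events is Poisson distributed. The variance of the statistic is therefore the expected number of events times the mean squared event weight.

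The square of the largest jet weight cannot exceed the sum of the squared jet weights. The background variance is thus at most $\mathcal L_{\rm int}\sum_i\lambda_i^2\sigma_{J,i}V_i$, whatever the correlations between jets. The signal shifts the mean by at least $\mathcal L_{\rm int}(c/c_0)^2\sum_i\lambda_i\sigma_{a,i}S_i$.

The yields are large, so the Gaussian approximation applies. Choosing $\lambda_i=\sigma_{a,i}S_i/(\sigma_{J,i}V_i)$ gives

$$
\sigma_{\rm stat}\ge\left(\frac c{c_0}\right)^2Z,\qquad Z^2=\sum_iZ_{0,i}^2\,I_i,\tag{3.13}
$$

with the gain per bin

$$
I_i=\frac{S_i^2}{V_i}=\frac{\epsilon_m^2\,[1-(1-w)\nu]^2\,e^{-n_0(1-w)^2}}{(1-f_i)\,\epsilon_q\,G_q(w^2)+f_i\,\epsilon_g\,G_q(w^2)^2}.\tag{3.14}
$$

## 4 Results

### 4.1 Sensitivities on Model Parameters

We set $w=1/2$ and choose $u$ so that $\nu(u)=1/2$. Where the annulus is used, the numerator of Eq. (3.14) is $0.438\,\epsilon_m^2$. Appendix A lists the resulting $I_i$. The expected 2-$\sigma$ limit, $c=c_0\sqrt{2/Z}$, is given in Table 2.

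| $m_a$ [GeV] | 5 | 10 | 20 | 35 | 50 |
|---|---|---|---|---|---|
| $u$ | 3.20 | 4.08 | 5.17 | 6.26 | 7.06 |
| $Z^2$, bins 1–5 | 35.5 | 12.6 | 7.0 | 6.0 | 6.5 |
| **Limit** | **5.8** | **7.5** | **8.7** | **9.0** | **8.9** |
| $Z^2$, bins 0–5 | 53.6 | 16.8 | 12.3 | 12.1 | 13.1 |
| **Limit with scouting** | **5.2** | **7.0** | **7.6** | **7.6** | **7.4** |

**Table 2.** Expected 2-$\sigma$ limits on $C_{\tilde G}/f_a$ in units of $10^{-3}\ \mathrm{TeV}^{-1}$, for 3 ab$^{-1}$ and statistical errors only. The 3- and 5-$\sigma$ values are larger by factors of 1.22 and 1.58.

Reference [9] uses the same luminosity, also quotes statistical errors only, and accepts jets down to 30 GeV. Its limit of $1.09\times10^{-2}\ \mathrm{TeV}^{-1}$ is the minimum over all masses, so comparing with it understates our gain at equal mass.

Every limit in Table 2 lies below that value. At 5 GeV, even without scouting, the gain is a factor of 1.9 in coupling, or 12 in luminosity. Our 5-$\sigma$ reach there is $9.2\times10^{-3}\ \mathrm{TeV}^{-1}$, below the earlier 2-$\sigma$ limit. At 20–50 GeV, our limits are about seven times lower than the counting estimate from Ref. [10] quoted in Section 1.

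### 4.2 Effects of Systematic Uncertainties

As in Ref. [9], we include a relative background uncertainty $r_b$ through

$$
\sigma_{\rm sig}=\frac{N_s}{\sqrt{N_b+r_b^2N_b^2}}.\tag{4.1}
$$

Purity now matters more than rate. We keep only bin 5 and demand an empty annulus, $w=0$, with $\nu=1/4$. At 35 and 50 GeV the annulus is too short and is dropped. Equations (3.11) and (3.12) become ordinary efficiencies, so $N_s=\mathcal L_{\rm int}\sigma_{a,5}S_5$ and $N_b=\mathcal L_{\rm int}\sigma_{J,5}V_5$. The results are in Table 3.

| $m_a$ [GeV] | $u$ | $Y$ | $G_q(0)$ | $N_s(c_0)$ | $N_b$ | $r_b=0.1\%$ | $1\%$ | $10\%$ |
|---|---|---|---|---|---|---|---|---|
| 5 | 4.08 | 2.78 | 0.025 | 737 | $4.1\times10^5$ | 0.014 | 0.034 | 0.11 |
| 10 | 5.17 | 1.85 | 0.067 | 737 | $1.1\times10^6$ | 0.020 | 0.055 | 0.17 |
| 20 | 6.55 | 0.92 | 0.208 | 368 | $4.4\times10^5$ | 0.021 | 0.049 | 0.15 |
| 35 | – | – | – | 1335 | $8.5\times10^6$ | 0.037 | 0.11 | 0.36 |
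| 50 | – | – | – | 1335 | $7.8\times10^6$ | 0.035 | 0.11 | 0.34 |
| 500, Ref. [9] | | | | | | 0.14 | 0.46 | 1.5 |

**Table 3.** Yields and expected 2-$\sigma$ limits on $C_{\tilde G}/f_a$, in $\mathrm{TeV}^{-1}$, with a background uncertainty.

These limits are 4–14 times stronger than the benchmark of Ref. [9].

We can also compare at equal mass. The selection tabulated in Ref. [9] leaves $1.0\times10^{14}$ background events at 5 GeV and $2.3\times10^{13}$ at 50 GeV. It does not reach 2-$\sigma$ at $c=c_0$, so $N_s/N_b<2/\sqrt{N_b}$. This bounds its purity by $2\times10^{-7}$ and $4\times10^{-7}$, respectively. Our purities are $1.8\times10^{-3}$ and $1.7\times10^{-4}$. With those tabulated cuts and $r_b=1\%$, the earlier limits would exceed $2\ \mathrm{TeV}^{-1}$ at both masses.

We have not shown which value of $r_b$ an experiment can achieve. Reference [12] stresses the difficulty of finding a large control sample for narrow jets. This is a particular concern at 5 and 10 GeV, where our selection has no mass sidebands. The 10% column shows what remains if the gap probability is only moderately well known.

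### 4.3 Dependence on the Inputs

If the signal and background are rescaled by $K_s$ and $K_b$, the statistical limit changes by $K_b^{1/4}K_s^{-1/2}$. A limit dominated by systematics changes by $(K_b/K_s)^{1/2}$. Table 4 shows several unfavourable variations. We include the LO signal normalization because Ref. [12] reports an NLO correction close to unity in its setup.

| Variation | Limit $[10^{-3}\ \mathrm{TeV}^{-1}]$ |
|---|---|
| None | 5.8 |
| Twice as many unrelated tracks, $n_0=2$ | 6.2 |
| $\delta=0.46$, as for a 1 GeV track threshold or a 30% wider inner cone | 6.2 |
| No extra rejection of gluon jets, $G_g=G_q$ | 6.7 |
| Jet threshold raised to 470 GeV | 6.9 |
| Background tripled | 7.6 |
| LO signal, $K_s=86/160$ | 7.9 |
| LO signal and background tripled | 10.4 |

**Table 4.** Statistical 2-$\sigma$ limit at $m_a=5$ GeV without scouting.

The improvement at 5 GeV survives each variation, although little of it remains in the last row. At 20–50 GeV without scouting, the statistical margin over the best value of Ref. [9] is only about 20%, which is within the uncertainty of our inputs.

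The gain in the presence of systematics is more secure. Even with the LO signal and a tripled background, every limit in Table 3 stays below the corresponding benchmark of Ref. [9].

### 4.4 Validation of the Effective Lagrangian

Equation (2.1) applies when $\sqrt{\hat s}=2p_T\cosh y^*$ is below the scale of the states that generate it. Here $y^*$ is half the rapidity difference between the two jets. For $C_{\tilde G}\sim1$, our statistical limits correspond to $f_a>100$ TeV, so the criterion $\sqrt{\hat s}<f_a$ of Ref. [9] is easily met.

These limits also depend little on the hardest events. Removing all jets above 800 GeV changes the 5 GeV result from $5.8\times10^{-3}$ to $6.0\times10^{-3}\ \mathrm{TeV}^{-1}$.

Table 3 uses events with $\sqrt{\hat s}\gtrsim2$ TeV and requires a cutoff of several TeV. For a loop-induced coupling $c=\mathcal N\alpha_s/(8\pi f)$, the value $0.034\ \mathrm{TeV}^{-1}$ corresponds to $f\simeq0.12\,\mathcal N$ TeV. In such models these limits apply only if the anomaly coefficient $\mathcal N$ is large. Other high-energy probes of this coupling share that restriction [12].

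## 5 Conclusion

We have studied $pp\to aj$ for an ALP of mass 5–50 GeV that couples only to gluons. Equation (2.4) ties its production rate to that of gluon jets. Equation (3.2) confines its charged decay products to a narrow cone, using only its spin, energy conservation and the pion mass. A search for a track-free annulus can therefore be applied at masses where exclusive branching ratios are unknown.

With the stated inputs, the expected statistical limit at the HL-LHC reaches $5.8\times10^{-3}\ \mathrm{TeV}^{-1}$, or $5.2\times10^{-3}\ \mathrm{TeV}^{-1}$ with scouting. At 5 GeV, the signal purity is about four orders of magnitude higher than in the tabulated three-jet selection. A 1% background uncertainty then still allows a limit of $0.034\ \mathrm{TeV}^{-1}$. To our knowledge, these are the strongest projections for a purely gluonic ALP in this mass range.

The numerical limits rest on a background model and assumed detector performance. A measurement of the annular track multiplicity in existing LHC jet data would test the main input and could already constrain the coupling.

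## A Selection Efficiency Table

| $m_a$ [GeV] | Quantity | Bin 0 | Bin 1 | Bin 2 | Bin 3 | Bin 4 | Bin 5 |
|---|---|---|---|---|---|---|---|
| 5 | $Y$ | 1.25 | 1.81 | 2.26 | 2.51 | 2.80 | 3.02 |
| | $G_q(1/4)$ | 0.198 | 0.112 | 0.074 | 0.059 | 0.046 | 0.038 |
| | $I_i$ | 4.28 | 7.66 | 10.2 | 11.9 | 14.4 | 16.4 |
| 10 | $Y$ | – | 0.88 | 1.33 | 1.57 | 1.86 | 2.08 |
| | $G_q(1/4)$ | – | 0.295 | 0.182 | 0.142 | 0.107 | 0.087 |
| | $I_i$ | 1 | 2.42 | 3.82 | 4.70 | 5.94 | 6.94 |
| 20 | $Y$ | – | – | 0.40 | 0.64 | 0.93 | 1.15 |
| | $G_q(1/4)$ | – | – | 0.538 | 0.391 | 0.279 | 0.218 |
| | $I_i$ | 1.27 | 1.32 | 1.68 | 2.67 | 4.12 | 5.44 |
| 35 | $Y$ | – | – | – | – | – | 0.40 |
| | $G_q(1/4)$ | – | – | – | – | – | 0.536 |
| | $I_i$ | 1.44 | 1.50 | 1.63 | 1.70 | 1.78 | 1.98 |
| 50 | $I_i$ | 1.56 | 1.62 | 1.76 | 1.84 | 1.92 | 2.01 |

**Table 5.** Quantities entering Table 2. A dash means that the annulus is not used, so $w=1$. This applies to every bin at 50 GeV.
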